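# The minimax risk of noisy weighted matrix completion on every sampling pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noisy matrix completion from a fixed sampling pattern in a weighted Frobenius norm. For bounded rank and rank-one weights, we determine the minimax risk up to constants, for every pattern and every noise level. The answer is an explicit function of the degrees of the pattern. It implies the error bound of Foucart, Needell, Pathak, Plan and Wootters without its logarithm, and it can be smaller by a power of the dimension. For growing rank we bound the risk from above and below by a one-sided modulus, with a loss polynomial in the rank and a doubling of the rank parameter. These results are information-theoretic. We also give polynomial-time estimators that remove the logarithm from both general upper bounds of Foucart et al. and that allow arbitrary weights for approximately low-rank matrices.

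## 1 Introduction

In matrix completion one sees noisy entries of a $d_1\times d_2$ matrix $M$ on a set $\Omega$ and must estimate the whole matrix. A fixed pattern $\Omega$ may cover some parts of $M$ much better than others, so it is natural to weight the error by a matrix $W$.

Let $M$ have rank $r$ and entries bounded by $\beta$, let $\sigma$ be the noise level, and put $d=d_1+d_2$. For rank-one $W$, Foucart, Needell, Pathak, Plan and Wootters [1] proved that a debiased projection achieves
$$\|W^{(1/2)}\circ(\hat M-M)\|_F\lesssim r\beta\lambda+\sigma\mu\sqrt{r\log d}.\tag{1}$$
The parameters $\lambda$ and $\mu$, recalled in Section 2, compare $\Omega$ with $W$.

**Question 1.** For a given pattern, weight matrix and noise level, what is the smallest achievable error?

### 1.1 Background and motivation

The lower bounds of [1] nearly match (1) when $\Omega$ is drawn at random according to $W$ and $\sigma\approx\beta$. For large $\lambda$ they do not match, and the right dependence on $\lambda$ is left open there. In fact a different parameter is needed. Section 8 gives two patterns on which (1) is no better than guessing zero. On the first, nothing substantially better is possible. On the second, the normalized error decays as a power of $d$.

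Since the estimator of [1] is efficient, we also ask the following.

**Question 2.** Can efficient algorithms avoid the logarithm in (1), or the restriction to rank-one weights?

### 1.2 Our results

- Theorem 1 answers Question 1 up to constants for bounded rank and rank-one weights. It also gives upper and lower bounds for all ranks and all weights. The main difficulty is to control the noise on exponentially many submatrices without a factor depending on $d$.
- Theorem 2 removes the logarithm from both general upper bounds of [1], in polynomial time and under the same hypotheses.
- Theorem 3 treats approximately low-rank matrices with arbitrary weights. A semidefinite program decides whether small error is possible, and a second one achieves it.

### 1.3 Organization

Section 2 fixes the model, Section 3 states the results, and Section 4 discusses earlier work. Sections 5 and 6 prove the upper and lower bounds. Sections 7 and 8 apply them to patterns with small and large $\lambda$.

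## 2 Set-up and Preliminaries

### 2.1 Notation

We write $\circ$ for the entrywise product and $W^{(a)}$ for an entrywise power. The matrix $X_\Omega$ is $X$ with its entries outside $\Omega$ set to zero. The operator, nuclear and entrywise maximum norms are $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$. The max norm is $\|X\|_{\max}=\min_{X=UV^T}\|U\|_{2,\infty}\|V\|_{2,\infty}$, and $\|\cdot\|_{\max^*}$ is its dual. The letters $c,C$ denote positive absolute constants.

A *rectangle* is a nonempty set $B=S\times T$ of positions, and its *size* is $|B|=|S|+|T|$. We let $\deg_T(i)$ be the number of $j\in T$ with $(i,j)\in\Omega$, and define $\deg_S(j)$ likewise. For vectors we write $w(S)=\sum_{i\in S}w_i$, $w(x)=\sum_iw_ix_i$, and $n_i(y)=\sum_{j:(i,j)\in\Omega}y_j$.

### 2.2 Formal set-up

Fix $\beta,\sigma>0$. We observe $Y=M_\Omega+Z_\Omega$, where the $Z_{ij}$ are independent $\mathcal N(0,\sigma^2)$. For a nonnegative matrix $W\ne0$ put
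$$\|X\|_W^2=\sum_{i,j}W_{ij}X_{ij}^2,\qquad m=\sum_{i,j}W_{ij}.$$
Let $K_r$ be the set of matrices with rank at most $r$ and $\|M\|_\infty\le\beta$. The minimax risk is
$$\mathcal R_r=\inf_{\hat M}\sup_{M\in K_r}\mathbb E\|\hat M-M\|_W^2 .$$

By *rank-one weights* we mean $W=wu^T$ with $w,u$ strictly positive. In that case set $H=W^{(1/2)}-W^{(-1/2)}\circ\mathbf 1_\Omega$ and, as in [1],
$$\lambda=\|H\|,\qquad \mu^2=\max\Big\{\max_i\sum_{j:(i,j)\in\Omega}W_{ij}^{-1},\ \max_j\sum_{i:(i,j)\in\Omega}W_{ij}^{-1}\Big\}.$$

### 2.3 Useful theorems

We use Dudley's entropy bound, Gaussian concentration and the Sudakov–Fernique inequality [20], together with the following facts.

**Max norm.** Every $M\in K_r$ has $\|M\|_{\max}\le\beta\sqrt r$ (see [1]). Entrywise multiplication by $X$ increases the operator, nuclear and max norms by a factor of at most $\|X\|_{\max}$. Grothendieck's inequality gives
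$$\|A\|_{\max^*}\le2\max_{\epsilon_i,\epsilon'_j=\pm1}\sum_{i,j}A_{ij}\epsilon_i\epsilon'_j .$$

**Warren's theorem [18].** If $n\ge v$, then $n$ real polynomials of degree at most two in $v$ variables realize at most $(8en/v)^v$ sign vectors in $\{\pm1\}^n$.

**The Frankl–Rödl theorem [19], special case.** There is $c>0$ with the following property. If $8\mid h$, and $\mathcal F,\mathcal G$ are families of subsets of $[h]$ with $|F\cap G|\ne h/8$ for all $F\in\mathcal F$ and $G\in\mathcal G$, then $|\mathcal F||\mathcal G|\le e^{-ch}4^h$.

## 3 Results

### 3.1 General results

Call $Q$ *$\tau$-hidden* if all rows of $Q_\Omega$ have Euclidean norm at most $\tau$, or if all columns do. Define the one-sided modulus
$$\Psi_k(\tau)=\max\{\|Q\|_W^2:\ Q\in K_k\text{ is $\tau$-hidden}\},\qquad \Psi_k=\Psi_k(\sigma).$$
Scaling gives $\Psi_k(\tau)\le(\tau/\sigma)^2\Psi_k$ for $\tau\ge\sigma$. For rank-one weights define, with $\sigma^2/0=\infty$,
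$$\Phi=\max\Big\{\max_T\,u(T)\sum_iw_i\min\Big(\beta^2,\frac{\sigma^2}{\deg_T(i)}\Big),\ \ \max_S\,w(S)\sum_ju_j\min\Big(\beta^2,\frac{\sigma^2}{\deg_S(j)}\Big)\Big\}.$$
The first expression is the order of the risk when each row of $M$ is known to be constant on $T$ and zero elsewhere.

**Theorem 1 (Minimax risk on every pattern).** *Let $\Omega$, $r\ge1$ and $\beta,\sigma>0$ be arbitrary.*

*(a) For all nonnegative weights,*
$$\tfrac17\Psi_r\le\mathcal R_r\le C(r+\log d)\log d\cdot\Psi_{2r}.$$

*(b) For rank-one weights,*
$$\mathcal R_r\le Cr\big(r\log(2r)+\log_+(\beta/\sigma)\big)\Psi_{2r}.$$

*(c) For rank-one weights,*
$$\tfrac17\Phi\le\mathcal R_r\le(Cr)^{2r}\,\Phi,\qquad\text{and}\qquad \Phi\le4\beta^2\lambda^2+4\sigma^2\mu^2 .$$

*For each upper bound there is an estimator such that, for every $t\ge1$, with probability at least $1-e^{-t}$ its squared error is at most $t$ times the bound, simultaneously for all $M\in K_r$. The estimator in (a) does not depend on $W$.*

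### 3.2 Efficient algorithms

**Theorem 2 (The bounds of [1] without the logarithm).** *Let $W$ be a rank-one weight matrix and let $t\ge0$. Put $\Gamma=\beta\sqrt r$ and $\theta=\Gamma\lambda+\sigma\sqrt{\mu^2+t}$. An estimator computable by semidefinite programming satisfies, with probability at least $1-e^{-\mu^2-t}$,*
$$\|\hat M-M\|_W\le C\sqrt r\,\theta\quad\text{for all }M\in K_r,$$
$$\|\hat M-M\|_W^2\le C\Gamma\theta\sqrt m\quad\text{for all $M$ with }\|M\|_{\max}\le\Gamma.$$

With $t=0$ the first bound is $C(r\beta\lambda+\sigma\mu\sqrt r)$. At the confidence level $1-1/d$ of [1], the product $\mu^2\log d$ is replaced by the sum $\mu^2+\log d$. If $\mu^2<1/2$, the proof shows that the noise term can be dropped altogether.

Let $\|A\|_{\rm rc}$ be the sum of the Euclidean norms of all rows and all columns of $A$.

**Theorem 3 (Approximately low rank, arbitrary weights).** *Let $W\ge0$ have $m=1$, let $\Gamma>0$, and put*
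$$\Lambda=\min_{A=A_\Omega}\big\{\Gamma\|W-A\|_{\max^*}+\sigma\|A\|_{\rm rc}\big\}.$$
*The minimax risk $\mathcal R_{\max}$ over $\{\|M\|_{\max}\le\Gamma\}$ satisfies*
$$\frac1{63}\Big(\frac{\Gamma\Lambda}{\Gamma+2\sigma}\Big)^2\le\mathcal R_{\max}\le C\Gamma\Lambda .$$
*Both $\Lambda$ and an estimator attaining the upper bound are computable by semidefinite programming.*

Thus, when $\sigma=O(\Gamma)$, we have $\mathcal R_{\max}/\Gamma^2\to0$ if and only if $\Lambda/\Gamma\to0$.

**Remark (What remains open).** The estimators of Theorem 1 are not efficient, and we do not know whether its bounds can be attained in polynomial time. In (a) and (b) the upper bound uses $\Psi_{2r}$, while the lower bound uses $\Psi_r$. Section 6 shows that (a) needs at least one factor $\log d$ and that (b) needs at least one factor $r$. We do not determine the optimal factors.

## 4 Related Work

### 4.1 Deterministic matrix completion

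The closest work is [1]. Other sufficient conditions on the pattern appear in [2, 4, 5]. Lee and Shraibman [3] proved the noiseless form of the upper bound in Theorem 3. We add the noise term and the converse.

Chatterjee [6] characterized stable recovery asymptotically for dense patterns and asked for a non-asymptotic theory covering sparse ones. Theorem 1 gives such a theory under Gaussian noise. Chen, Xi and Yu [7] obtained entrywise bounds on arbitrary patterns for additive and rank-one matrices. Their rank-one bounds are optimal under further conditions on the pattern.

### 4.2 Random sampling, and sources of the techniques

Weighted bounds under random sampling are proved in [8, 9], and log-free rates in [10, 11]. Optimal sample sizes for exact recovery are given in [12]. These results rely on the randomness of $\Omega$.

The estimator in Theorem 2 is that of Koltchinskii, Lounici and Tsybakov [13] with a max-norm constraint, and its deterministic analysis follows theirs. The two norms were combined earlier in [14]. Revealing one factor is a standard way to prove lower bounds [1, 15]. Warren's theorem was applied to low-rank matrices in [16]. Lemma 7 is inspired by the graph container method of Kleitman and Winston [17]. The noise estimate in Section 5.5 is a special case of one in [21].

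## 5 General Upper Bounds

### 5.1 Comparing the parameters

**Lemma 4.** *Let $W=wu^T$.*

1. *For nonempty $T$, the set $S_T=\{i:\deg_T(i)\ge w_iu(T)/2\}$ satisfies $|S_T|\le2\mu^2$ and $w(S_T^c)u(T)\le4\lambda^2$. The same holds with rows and columns exchanged.*
2. *$\Phi\le4\beta^2\lambda^2+4\sigma^2\mu^2$.*
3. *$\Phi\le\Psi_1\le4\Phi$.*

*Proof.* Let $v_j=\sqrt{u_j}\,\mathbf 1_{j\in T}$. Then $(Hv)_i=(w_iu(T)-\deg_T(i))/\sqrt{w_i}$, so $w(S_T^c)u(T)^2/4\le\lambda^2u(T)$. Also
$$|S_T|\le\frac2{u(T)}\sum_i\frac{\deg_T(i)}{w_i}=\frac2{u(T)}\sum_{j\in T}u_j\sum_{i:(i,j)\in\Omega}W_{ij}^{-1}\le2\mu^2 .$$
This proves 1. Each row of $S_T$ contributes at most $2\sigma^2$ to the expression defining $\Phi$, and 2 follows.

For 3, the matrix $Q_{ij}=\min(\beta,\sigma/\sqrt{\deg_T(i)})\mathbf 1_{j\in T}$ and its column analogue show that $\Phi\le\Psi_1$.

Conversely, let $Q\in K_1$ be nonzero and $\sigma$-hidden, say by rows. Write $Q_{ij}^2=x_iy_j$ with $x,y\ge0$ and $\|y\|_\infty=1$. Put $f(z)=(\beta^{-2}+z/\sigma^2)^{-1}$. This function is convex and decreasing, and $f(z)\le\min(\beta^2,\sigma^2/z)\le2f(z)$. In particular $x_i\le2f(n_i(y))$.

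Include each $j$ in $T$ independently with probability $y_j$. Conditioning on $j\in T$ and applying Jensen's inequality gives
$$\Phi\ge\mathbb E\,u(T)\sum_iw_if(\deg_T(i))\ge\sum_{i,j}W_{ij}\,y_j\,f\big(n_i(y)+\mathbf 1_{(i,j)\in\Omega}\big).$$
If $\sigma\ge\beta$, then $f(z+1)\ge f(z)/2$, so $\|Q\|_W^2\le4\Phi$. If $\sigma<\beta$, the display bounds the contribution of the unobserved entries by $2\Phi$. The observed entries contribute at most $\sigma^2\|w\|_1\|u\|_\infty$, which is at most $\Phi$ by taking $T$ to be a single column. ∎

### 5.2 Estimation by testing on rectangles

For a rectangle $B$ define the seminorm
$$[A]_B=\sup\{\langle A,X_{\Omega\cap B}\rangle:\ \operatorname{rank}X\le2r,\ \|X_{\Omega\cap B}\|_F\le1\}.$$
If $\operatorname{rank}A\le2r$, then $[A]_B=\|A_{\Omega\cap B}\|_F$.

**Lemma 5.** *There is an absolute constant $C_1\ge1$ such that $\mathbb E\exp\big([Z]_B^2/(C_1\sigma^2)\big)\le e^{2r|B|}$ for every $B$.*

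*Proof.* Put $v=2r|B|$ and let $0<\varepsilon\le2$. Consider $L$ unit vectors of the form $X_{\Omega\cap B}$, with $\operatorname{rank}X\le2r$, at pairwise distance at least $\varepsilon$.

A Gaussian hyperplane through the origin separates a given pair with probability at least $\varepsilon/4$. By a union bound, some $n=v+\lfloor8\varepsilon^{-1}\log L\rfloor$ hyperplanes contain none of the vectors and separate all pairs. The corresponding linear forms are quadratic in the $v$ entries of a factorization of $X$ on $B$.

With $h=(\log L)/v$, Warren's theorem gives
$$e^h\le8e(1+8h/\varepsilon)\le(128e/\varepsilon)e^{h/2}.$$
Hence $\log L\le2v\log(128e/\varepsilon)$, and Dudley's bound yields $\mathbb E[Z]_B\le C\sigma\sqrt v$. The seminorm is 1-Lipschitz, so Gaussian concentration finishes the proof. ∎

Given a scale $\tau$, the *energy* of $Q$ on $B$ is $E_Q(B)=\tau^{-2}\|Q_{\Omega\cap B}\|_F^2$. A *prior* is a measure $\pi$ on rectangles with total mass at most one. We say that $\pi$ *detects $Q$ at rate $\ell$* if
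$$\sum_{B:\ |B|\le2E_Q(B)}\pi(B)\,e^{\ell E_Q(B)}\ge e.$$
Detection is preserved when the entries of $Q$ grow in absolute value.

**Lemma 6.** *Let $\ell>0$ and $\tau^2=C_1(\ell+4r)\sigma^2$. Suppose that a prior $\pi$ detects at rate $\ell$ every $Q\in K_{2r}$ with $\|Q\|_W^2\ge\Delta$, where $\Delta>0$. Then some estimator satisfies*
$$\Pr\Big\{\sup_{M\in K_r}\|\hat M-M\|_W^2>4t\Delta\Big\}\le e^{-t}\qquad(t\ge1).$$
*In particular $\mathcal R_r\le8\Delta$.*

*Proof.* Define
$$F(A)=\sum_B\pi(B)e^{-2r|B|}\exp\big([A]_B^2/(C_1\sigma^2)\big).$$
This function is convex and even, and it depends only on $A_\Omega$. Lemma 5 gives $\mathbb EF(Z)\le1$. By the choice of $\tau$, every detected $Q\in K_{2r}$ has $F(Q)\ge e$.

Let $\hat M$ minimize $F(Y-X)$ over the compact set $K_r$. Then $Q=(\hat M-M)/2$ lies in $K_{2r}$, and
$$F(Q)\le\tfrac12F(Y-M)+\tfrac12F(Y-\hat M)\le F(Z).$$
Suppose $\|Q\|_W^2=\kappa\Delta$ with $\kappa\ge1$. Jensen's inequality for the subprobability $\pi(B)e^{-2r|B|}$ gives $F(Q)\ge F(Q/\sqrt\kappa)^\kappa\ge e^\kappa$. Therefore
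$$\|\hat M-M\|_W^2\le4\Delta\max\{1,\log F(Z)\}$$
for every $M\in K_r$. Apply Markov's inequality. ∎

*Proof of the upper bound in Theorem 1(a).* Take $\pi(B)=(2d)^{-|B|}$ and $\ell=2\log(2ed)$, with $\tau$ as in Lemma 6. There are at most $d^n$ rectangles of size $n$, so $\pi$ is a prior. It detects $Q$ as soon as one rectangle has $|B|\le2E_Q(B)$.

Suppose $Q\in K_{2r}$ is not detected. Then in any rectangle, more than half of its rows and columns, counted together, have energy at most $2$ inside it. Start with the whole matrix, remove these rows and columns, and repeat. No entries remain after $\log_2d$ rounds.

Each round removes entries covered by two $\sqrt2\tau$-hidden submatrices. Hence $\|Q\|_W^2\le4\log_2(d)\Psi_{2r}(\tau)$. Apply Lemma 6 with $\Delta=5\log_2(d)\Psi_{2r}(\tau)$. ∎

### 5.3 Dimension-free bounds for rank-one weights

The prior above pays $\log d$ to name each row or column. We now construct one that pays much less on rectangles of large weight and small energy. The idea is that, once some columns are known, only a small weight of rows can have few observations in them.

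Throughout this subsection $W=wu^T$, $k\ge1$, $\tau\ge\sigma$ and $\Psi=\Psi_k(\tau)$. Testing the definition of $\Psi$ on rank-one matrices gives, for every nonzero $y\ge0$,
$$u(y)\sum_iw_i\min\Big(\frac{\beta^2}{\|y\|_\infty},\frac{\tau^2}{n_i(y)}\Big)\le\Psi.\tag{2}$$
The transposed inequality also holds. Taking $y$ to be a coordinate vector gives
$$\min(\beta^2,\tau^2)\,\|w\|_1u_j\le\Psi\quad\text{for every }j.\tag{3}$$

**Lemma 7.** *There is a prior $\pi_1$ with the following property. Let $B=S\times T$ be a rectangle. Let $x,y\ge0$ have supports $S,T$ and satisfy $x_iy_j\le\beta^2$. Put $E=\tau^{-2}\sum_{\Omega\cap B}x_iy_j$ and*
$$\alpha_i=\frac{w_ix_i\,u(y)}\Psi,\qquad\alpha_j'=\frac{u_jy_j\,w(x)}\Psi,\qquad \chi=\min_{i\in S}\max_{j\in T}\frac{u_jy_j}{u(y)}\cdot\frac{\min(\beta^2,\tau^2)}{x_iy_j}.$$
*Then, with $c_0=1/(8e^3)$,*
$$\pi_1(B)\ge\chi\,e^{-E}\prod_{i\in S}\big(c_0|S|\alpha_i\big)\prod_{j\in T}\big(c_0|T|\alpha'_j\big).$$

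*Proof.* We generate a random rectangle. Choose integers $s,t\ge1$ with probability $2^{-s-t}$. Schedule row step $a\in[s]$ at time $(a-1)/s$ and column step $b\in[t]$ at time $(b-1)/t$, with rows first in a tie. Start with zero vectors $\xi\in\mathbb R^{d_1}$ and $\eta\in\mathbb R^{d_2}$.

The first row step picks $i$ with probability $w_i/\|w\|_1$ and sets $\xi_i=1$. Each later row step picks an unused row $i$ and a value $\xi_i=z\in(0,\beta^2/\|\eta\|_\infty]$ with density
$$\Psi^{-1}u(\eta)\,w_i\exp\big(-z\,n_i(\eta)/\tau^2\big).$$
By (2) this density has total mass at most one. With the remaining probability the process aborts. Every column step follows the transposed rule. Let $\pi_1$ be the law of $\operatorname{supp}\xi\times\operatorname{supp}\eta$ on runs that finish.

Now take $s=|S|$ and $t=|T|$. Call an ordering of $S$ *good* if, for every $a$, its first $a$ rows carry at least the fraction $a/s$ of $w(x)$. Every cyclic order has a good rotation: start just after a minimum of the centered partial sums. So $S$ has at least $(s-1)!$ good orderings, and likewise $T$ has at least $(t-1)!$.

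Fix a pair of good orderings, with first row $i_1$. Multiplying $x$ and dividing $y$ by the same number changes none of $E,\alpha,\alpha',\chi$, so assume $x_{i_1}=1$. Consider the runs that follow these orderings and have $\xi_i\in[x_i/2,x_i]$ and $\eta_j\in[y_j/2,y_j]$. All these values are in the permitted ranges.

Each observed entry of $B$ appears in exactly one exponential factor, so these factors multiply to at least $e^{-E}$. We bound the remaining factors separately.

- At row step $a\ge2$, at least $t(a-1)/s$ columns have been chosen, so $u(\eta)\ge\frac{a-1}{2s}u(y)$. Integrating over $z$ gives at least $\frac{a-1}{4s}\alpha_i$.
- Similarly, column step $b\ge2$ gives at least $\frac{b-1}{4t}\alpha_j'$, and the first column step gives at least $\frac1{4s}\alpha'_j$.
- The first row step gives $w_{i_1}/\|w\|_1$, which is at least $\chi\alpha_{i_1}$ by (3).

Summing over the good orderings,
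$$\pi_1(B)\ge\chi e^{-E}\,\frac{8^{-s-t}}s\cdot\frac{(s-1)!^2}{s^{s-1}}\cdot\frac{(t-1)!^2}{t^{t-1}}\prod_i\alpha_i\prod_j\alpha_j'.$$
Now use $s!\ge(s/e)^s$, $t!\ge(t/e)^t$ and $s^2t\le e^{s+t}$. ∎

**Types.** To use Lemma 7 on a nonzero $Q\in K_k$, we divide $Q$ into blocks on which it dominates a rank-one matrix.

Let $\nu=\|W^{(1/2)}\circ Q\|_*$. The singular value decomposition gives $Q_{ij}=\langle a_i,b_j\rangle$ with $a_i,b_j\in\mathbb R^k$, where
$$p_i=w_i\|a_i\|^2/\nu,\qquad q_j=u_j\|b_j\|^2/\nu$$
are probability vectors. We call these numbers *masses*, and ignore rows and columns of mass zero. If $G_{ij}$ is the cosine of the angle between $a_i$ and $b_j$, then
$$W_{ij}Q_{ij}^2=\nu^2p_iq_jG_{ij}^2,\qquad \gamma:=\sum_{i,j}p_iq_jG_{ij}^2=\frac{\|Q\|_W^2}{\nu^2}\in[1/k,1].$$

Put $\delta=1/(8\sqrt k)$. Choose $N\le(24\sqrt k)^k$ unit vectors such that every unit vector is, up to sign, within $\delta$ of one of them. For $k=1$ take $N=1$. Give each row and column such a vector as its *type*, according to the direction of $a_i$ or $b_j$.

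Call $i$ and $j$ *aligned* if the inner product of their types has absolute value at least $3\delta$. Aligned pairs have $|G_{ij}|\ge\delta$, and the other pairs have $G_{ij}^2\le25\delta^2\le\gamma/2$. Put $x_i=\delta\|a_i\|^2$ and $y_j=\delta\|b_j\|^2$. Let $g_{ij}=G_{ij}^2$ on aligned pairs and $g_{ij}=0$ elsewhere. Then
$$x_iy_j\le Q_{ij}^2\ \text{ on aligned pairs},\qquad\sum_{i,j}p_iq_jg_{ij}\ge\gamma/2.\tag{4}$$

**Proposition 8.** *Put $L_1=1$, and $L_k=k\log k+\log_+(\beta/\sigma)$ for $k\ge2$. For an absolute constant $C_2$, there is a prior that detects at rate $C_2L_k$ every $Q\in K_k$ with $\|Q\|_W^2\ge1600k\Psi$.*

*Proof.* Choose $\kappa\ge1$ with probability $2^{-\kappa}$, draw $\kappa$ rectangles independently from $\pi_1$, and output the smallest rectangle containing them. Let $\pi$ be the average of this prior and the one obtained by exchanging rows and columns.

Fix $Q$ as in the statement, and put $\varepsilon=\gamma/40$ and $\zeta=\varepsilon/N$. The hypothesis gives $\nu^2\varepsilon^2\ge\Psi$ and $\nu^2\delta^2\ge\Psi$.

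*Step 1: a rectangle of large weight.* Repeatedly delete any row with $\sum_jq_jg_{ij}<5\varepsilon$ and any column with $\sum_ip_ig_{ij}<5\varepsilon$, where the sums run over the remaining indices. This removes at most $10\varepsilon$ from the sum in (4), which is at least $20\varepsilon$. So a rectangle $I\times J$ remains, and $p(I),q(J)\ge5\varepsilon$. It has the following property, together with its transpose.

> $(*)$ If $T\subseteq J$ and $q(J\setminus T)\le4\varepsilon$, then every row of $I$ is aligned with a column of $T$. Moreover, the rows of $I$ with energy less than $1$ in $T$ have total mass at most $\varepsilon$.

Indeed, $\sum_{j\in T}q_jg_{ij}\ge\varepsilon$ for every $i\in I$. If $S^*$ is the set of low-energy rows, then $Q_{S^*\times T}$ is $\tau$-hidden. Hence $\nu^2\varepsilon\,p(S^*)\le\Psi\le\nu^2\varepsilon^2$.

*Step 2: a rectangle of large energy.* Choose $\rho>0$ with
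$$p(\{i\in I:p_i<\rho\})\le2\varepsilon\le p(\{i\in I:p_i\le\rho\}),$$
and choose $\rho'$ in the same way for $q$ on $J$. By symmetry assume $\rho\le\rho'$. Start with $S=\{i\in I:p_i\ge\rho\}$ and $T=\{j\in J:q_j\ge\rho'\}$. Apply the following rules for as long as possible.

- (i) Delete a row or column with energy less than $1$ in $S\times T$.
- (ii) Delete a nonempty type class of $S$ or $T$ with mass less than $\zeta$.

Rule (ii) removes mass at most $\varepsilon$ from each side. So does rule (i). Otherwise, consider the first time it exceeds this amount, say on rows. At that time $q(J\setminus T)\le4\varepsilon$, and all rows deleted by (i) have energy less than $1$ in the current $T$. This contradicts $(*)$.

Thus $(*)$ applies to the final sets $S$ and $T$. Every row and column of $S\times T$ has energy at least $1$ and mass at least $\rho$, and every type class has mass at least $\zeta$.

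*Step 3: padding with light rows.* By $(*)$, the rows of $I$ with $p_i\le\rho$ and energy at least $1$ in $T$ have total mass at least $\varepsilon$. Among them choose a set $U$ of a single type with $p(U)\ge\zeta$.

Put $s=\lceil\zeta/(2\rho)\rceil$ and $a=\max(0,s-|S|)$. For each $a$-element set $A\subseteq U\setminus S$, let $B_A=(S\cup A)\times T$. These rectangles have a common size $n\ge2$, and
$$E_Q(B_A)\ge\frac n2,\qquad\rho\ge\frac\zeta{2n},\qquad\sum_A\prod_{i\in A}p_i\ge\frac{(\zeta/2)^a}{a!}\ge\Big(\frac\zeta{2n}\Big)^a.\tag{5}$$
For the last bound, choose the elements of $A$ one at a time. At each choice at most $s-1$ elements of $U$ are unavailable, and their total mass is at most $(s-1)\rho<\zeta/2$.

*Step 4: the prior mass of these rectangles.* Alignment defines a bipartite graph on the type classes of $S$ and $T$. By $(*)$ it has no isolated vertex, so a minimal edge cover partitions it into at most $N$ stars. Each star gives a rectangle of aligned pairs, which we call a *piece*.

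Add one more piece $(S'\cup A)\times T'$. Here $T'$ is a class of $T$ aligned with $U$, and $S'$ is a class of $S$ aligned with $T'$, both chosen independently of $A$.

There are at most $\min(n,N+1)$ pieces, and the smallest rectangle containing them is $B_A$. Their sizes sum to at most $2n$, and their energies sum to at most $2E_Q(B_A)$. Both sides of every piece have mass at least $\zeta$.

Apply Lemma 7 to each piece, using the restrictions of $x$ and $y$ from (4). Since $\nu^2\delta^2\ge\Psi$, we have $\alpha_i\ge\zeta p_i$ and $\alpha_j'\ge\zeta q_j$. Multiply the factors $c_0|S|\alpha_i$ and $c_0|T|\alpha'_j$ of that lemma over all pieces, and sum over $A$. By (5) the result is at least
$$\prod_h\Big(\frac{c_0\zeta^2h}{2n}\Big)^h\ge\Big(\frac{c_0\zeta^2}{2N}\Big)^{2n}e^{-4n}\ge e^{-CL_kn}.$$
Here $h$ runs over the cardinalities of the at most $4N$ sides of the pieces, and we used $(Nh/n)^h\ge e^{-n/N}$.

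It remains to bound the factors $\chi$. A piece with $t$ columns has $\chi\ge\min(1,\tau^2/\beta^2)/t$. For $k\ge2$, the product of these factors is therefore at least $e^{-CL_kn}$.

For $k=1$ there are two pieces, both with column set $T$. Each of their rows $i$ has an observed entry $(i,j)$ with $j\in T$. That entry satisfies $x_iy_j\le\min(\beta^2,\tau^2E_Q(B_A))$ and $q_j\ge\rho$. Thus $\chi\ge\frac\zeta{2n}e^{-E_Q(B_A)}$ for both pieces.

The choice of $\kappa$ and of the orientation costs a factor of at least $2^{-n-1}$. In all cases we obtain
$$\sum_A\pi(B_A)\,e^{4E_Q(B_A)}\ge e^{-CL_kn}.$$
Since $E_Q(B_A)\ge n/2\ge1$, the prior detects $Q$ at rate $C_2L_k$ when $C_2$ is large enough. ∎

*Proof of the upper bounds in Theorem 1(b) and (c).* For (b), apply Proposition 8 with $k=2r$ and $\tau^2=C_1(C_2L_k+4r)\sigma^2$. Lemma 6 gives
$$\mathcal R_r\le Cr\Psi_{2r}(\tau)\le C'rL_{2r}\Psi_{2r}.$$

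For (c), let $Q\in K_k$ be nonzero, with $k=2r$. By (4), some aligned pair of type classes has product mass at least $\gamma/(2N^2)$. Let $Q'_{ij}=\sqrt{x_iy_j}$ on this block and $Q'_{ij}=0$ elsewhere. Then $Q'\in K_1$, $|Q'|\le|Q|$ entrywise, and
$$\|Q'\|_W^2\ge\frac{\delta^2\nu^2\gamma}{2N^2}=\frac{\|Q\|_W^2}{128kN^2}.$$
Use the prior that Proposition 8 provides for rank one, with $\tau^2=C_1(C_2+4r)\sigma^2$. It detects $Q'$, and hence $Q$, whenever $\|Q\|_W^2\ge128kN^2\cdot1600\Psi_1(\tau)$. Since $N^2\le(576k)^k$, Lemmas 6 and 4 give $\mathcal R_r\le(Cr)^{2r}\Phi$. ∎

### 5.4 An efficient estimator without the logarithm

Apply Lemma 4(1) to the set of all columns and to the set of all rows. This gives explicit sets $S_0,T_0$ with $n:=|S_0|+|T_0|\le4\mu^2$, such that the weight outside $S_0\times T_0$ is at most $8\lambda^2$. We estimate the entries outside by zero, at a cost of at most $8\Gamma^2\lambda^2$ in squared error. If $S_0\times T_0$ is empty, this is the whole error. Otherwise, restrict all matrices in this subsection to $S_0\times T_0$. Write $\tilde X=W^{(1/2)}\circ X$.

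**Lemma 9.** *With probability at least $1-e^{-\mu^2-t}$, every matrix $X$ satisfies*
$$|\langle Z_\Omega,X\rangle|\le\kappa\big(\|\tilde X\|_*+\lambda\|X\|_{\max}\big),\qquad\text{where }\kappa=C\sigma\sqrt{\mu^2+t}.$$

*Proof.* Consider all positive integer vectors $f,g$ with $\sum f_i\le2n$ and $\sum g_j\le2n$, all sets $\Omega_1=\{(i,j)\in\Omega:f_ig_j/W_{ij}\le z\}$ with $z$ real, and all signs $\epsilon_i,\epsilon_j'$. For each choice form the two matrices
$$\big(\epsilon_i\epsilon'_j\sqrt{f_ig_j/W_{ij}}\big)_{\Omega_1}\qquad\text{and}\qquad(\epsilon_i\epsilon'_j)_{\Omega\setminus\Omega_1}.$$
There are at most $e^{Cn}$ such matrices $A$. With the stated probability, all of them satisfy $|\langle Z,A\rangle|\le(\kappa/8)\|A\|_F$.

Fix $X\ne0$, and put $\nu=\|\tilde X\|_*$ and $\gamma=\|X\|_{\max}$. Write $X_{ij}=\langle a_i,b_j\rangle$ with $\sum w_i\|a_i\|^2=\sum u_j\|b_j\|^2=\nu$. Set
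$$f_i=1+\lfloor nw_i\|a_i\|^2/\nu\rfloor,\qquad x_i=\frac{\nu f_i}{nw_i},$$
and define $g_j,y_j$ likewise. Then $x_i\ge\|a_i\|^2$, $y_j\ge\|b_j\|^2$, and $w(x),u(y)\le2\nu$.

Take $\Omega_1=\{(i,j)\in\Omega:x_iy_j\le\gamma^2\}$. The matrices $(X_{ij}/\sqrt{x_iy_j})$ and $X/\gamma$ both have max norm at most one. Apply Grothendieck's inequality to the first on $\Omega_1$ and to the second on $\Omega\setminus\Omega_1$. This gives
$$|\langle Z_\Omega,X\rangle|\le\frac\kappa2\Big(\sum_\Omega P_{ij}\Big)^{1/2},\qquad P_{ij}=\min(x_iy_j,\gamma^2).$$
Now observe that
$$P_{ij}=\gamma\sqrt{x_iy_j}\,\exp\Big(-\big|\log\sqrt{x_i}-\log(\gamma/\sqrt{y_j})\big|\Big).$$
The kernel $e^{-|s-s'|}$ is positive definite with unit diagonal, so the last factor has max norm at most one. Hence $\|\tilde P\|_*\le\gamma\sqrt{w(x)u(y)}\le2\gamma\nu$. Therefore
$$\sum_\Omega P_{ij}=\langle W,P\rangle-\langle H,\tilde P\rangle\le4\nu^2+2\lambda\gamma\nu\le4(\nu+\lambda\gamma)^2.\qquad∎$$

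*Proof of Theorem 2.* Put $\vartheta=\Gamma\lambda+\kappa\le C\theta$ and
$$\hat M=\operatorname*{argmin}_{\|X\|_{\max}\le\Gamma}\ \tfrac12\|X\|_W^2-\langle Y,X\rangle+2\vartheta\|\tilde X\|_* .$$
The true matrix is feasible in both cases of the theorem. Let $Q=\hat M-M$. On the event of Lemma 9,
$$\langle Y-W\circ M,Q\rangle=-\langle H\circ M,\tilde Q\rangle+\langle Z_\Omega,Q\rangle\le\vartheta\|\tilde Q\|_*+2\kappa\lambda\Gamma .$$
Since $2\kappa\lambda\Gamma\le\vartheta^2/2$, comparing the objective at $\hat M$ and at $M$ gives
$$\tfrac12\|Q\|_W^2\le\vartheta\|\tilde Q\|_*+\tfrac12\vartheta^2+2\vartheta\big(\|\tilde M\|_*-\|\tilde M+\tilde Q\|_*\big).\tag{6}$$

Suppose $M\in K_r$. Let $Q_2$ be the compression of $\tilde Q$ to the orthogonal complements of the row and column spaces of $\tilde M$, and let $Q_1=\tilde Q-Q_2$. Then
$$\|Q_1\|_*\le\sqrt{2r}\|Q\|_W,\qquad\|\tilde M+\tilde Q\|_*\ge\|\tilde M\|_*+\|Q_2\|_*-\|Q_1\|_*.$$
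So (6) yields $\|Q\|_W^2\le6\sqrt{2r}\,\vartheta\|Q\|_W+\vartheta^2$. This proves the first bound.

If only $\|M\|_{\max}\le\Gamma$ is assumed, use $\|\tilde M\|_*\le\Gamma\sqrt m$ and $\|\tilde Q\|_*\le2\Gamma\sqrt m$ in (6). The squared error over the whole matrix is then at most $C(\Gamma\theta\sqrt m+\theta^2)$. It is also at most $4\Gamma^2m$. Since $\min(\theta^2,\Gamma^2m)\le\Gamma\theta\sqrt m$, the second bound follows. ∎

### 5.5 Approximately low-rank matrices with arbitrary weights

*Proof of the upper bound in Theorem 3.* Let $A$ attain $\Lambda$, and let $\hat M$ minimize $\|A\circ(Y-X)\|_{\max^*}$ over $\|X\|_{\max}\le\Gamma$. Both problems are semidefinite programs. The error $Q=\hat M-M$ satisfies $\|A\circ Q\|_{\max^*}\le2\|A\circ Z\|_{\max^*}$. Hence
$$\|Q\|_W^2=\langle W-A,Q\circ Q\rangle+\langle A\circ Q,Q\rangle\le4\Gamma^2\|W-A\|_{\max^*}+4\Gamma\|A\circ Z\|_{\max^*}.$$
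For sign vectors, $(x_iy_j-x_i'y_j')^2\le2(x_i-x_i')^2+2(y_j-y_j')^2$. So the increments of the process $\sum A_{ij}Z_{ij}x_iy_j$ are dominated by those of
$$\sqrt2\,\sigma\Big(\sum_i\|A_{i\cdot}\|_2\,g_ix_i+\sum_j\|A_{\cdot j}\|_2\,g'_jy_j\Big),$$
where the $g_i,g_j'$ are independent standard Gaussians. The Sudakov–Fernique and Grothendieck inequalities give $\mathbb E\|A\circ Z\|_{\max^*}\le C\sigma\|A\|_{\rm rc}$. ∎

## 6 General Lower Bounds

**Lemma 10.** *Let a class of matrices be closed under sign changes of rows and columns, and let it contain a $\sigma$-hidden matrix $Q$. Then its minimax risk is at least $\|Q\|_W^2/7$.*

*Proof.* Suppose $Q$ is hidden by rows. Let $M_{ij}=\epsilon_iQ_{ij}$, with independent uniform signs $\epsilon_i$. Only row $i$ of $Y$ carries information about $\epsilon_i$, and its mean has norm at most $\sigma$. Every guess of $\epsilon_i$ is therefore wrong with probability at least $\Pr\{\mathcal N(0,1)>1\}>1/7$.

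Apply this to the guess $\operatorname{sign}(\hat M_{ij}Q_{ij})$, breaking ties arbitrarily. It gives $\mathbb E(\hat M_{ij}-M_{ij})^2\ge Q_{ij}^2/7$. Now sum with the weights $W_{ij}$. ∎

Together with Lemma 4, this completes the proof of Theorem 1.

*Proof of the lower bound in Theorem 3.* Write both norms in the definition of $\Lambda$ in dual form and apply the minimax theorem. We obtain $P$ with
$$\|P\|_{\max}\le\Gamma,\qquad\langle W,P\rangle=\Lambda,\qquad P_\Omega=P'+P'',$$
where the rows of $P'$ and the columns of $P''$ have norm at most $\sigma$. In particular $\|P'\|_{\max},\|P''\|_{\max}\le\sigma$.

The matrices $P-P_\Omega$, $P'$ and $P''$ are $\sigma$-hidden, have max norm at most $\Gamma+2\sigma$, and sum to $P$. Since $m=1$, Cauchy–Schwarz shows that one of them has weighted norm at least $\Lambda/3$. Multiply it by $\Gamma/(\Gamma+2\sigma)$ and apply Lemma 10. ∎

**Remark (General weights need a logarithm).** Observe an $n\times n$ matrix completely and let $W=I$. Let $Q\in K_k$ be $\sigma$-hidden by rows, and let $\Pi$ project onto its row space. Then $|Q_{ii}|\le\sigma\|\Pi e_i\|$, so $\Psi_k\le k\sigma^2$. If $\beta\ge\sigma\sqrt{\log n}$, however, Fano's inequality for the matrices $c\sigma\sqrt{\log n}\,e_ie_i^T$ gives $\mathcal R_1\gtrsim\sigma^2\log n$.

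**Remark (A factor $r$ is needed).** Observe an $n\times n$ matrix completely, with unit weights, $\sigma\le\beta$ and $r\mid n$. Then $\Psi_{2r}\le n\sigma^2$. Split the columns into $r$ equal blocks, and give each row an independent value $\pm\sigma\sqrt{r/n}$ on each block. The proof of Lemma 10 gives $\mathcal R_r\ge rn\sigma^2/7$.

## 7 Case study: when $\lambda$ is small

Let $\Omega$ be a $D$-regular $n\times n$ pattern with $1\le D\le n/2$ and second singular value $O(\sqrt D)$. Take $W_{ij}=D/n$. Then $m=nD$, $\mu^2=n$ and $\lambda^2=O(n)$.

**Corollary 11.** *For fixed $r$ and all $\beta,\sigma>0$,*
$$\frac{\mathcal R_r}m\asymp\min\Big\{\beta^2,\frac{\beta^2+\sigma^2}D\Big\}.$$

*Proof.* The upper bound follows from Theorem 1(c) and the zero estimator. Taking $T$ to be all columns gives $\Phi/m\ge\min(\beta^2,\sigma^2/D)$. Any $\lfloor n/(2D)\rfloor$ columns are missed entirely by at least half of the rows, which gives $\Phi/m\ge\beta^2/(8D)$. ∎

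The truncated singular value decomposition used in [1] does not attain this rate. At $M=0$ its weighted error is at least $\sqrt{n/D}\max_\Omega|Z_{ij}|$. Its normalized risk is therefore at least $c\sigma^2(\log n)/D^2$, which is unbounded for fixed $D$. So removing the logarithm from (1) requires changing the estimator.

## 8 Case study: when $\lambda$ is large

We use constant weights in both examples.

**Example 1 (A band).** Let $\Omega$ be the $n\times n$ circular band of [1], with width at most $n/2$ and $n\ge4$. An interval of $\lfloor n/4\rfloor$ columns is missed by at least $n/4$ rows. Hence $\mathcal R_r/m\asymp\beta^2$, for every rank and every noise level.

**Example 2 (A prescribed intersection).** Let $8\mid h$ and $n=2^h$. Index the rows and columns by subsets of $[h]$, and observe $(F,G)$ when $|F\cap G|=h/8$.

The matrix $P_{FG}=|F\cap G|/h-1/8$ vanishes on $\Omega$, has mean $1/8$, and has max norm at most $9/8$. Therefore
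$$m/8=\langle H,W^{(1/2)}\circ P\rangle\le\tfrac98\lambda\sqrt m .$$
Thus $\lambda\ge\sqrt m/9$, and (1) gives no decay.

To bound $\Phi/m$ we may take unit weights. By the Frankl–Rödl theorem, an unobserved rectangle has at most $\alpha n^2$ entries, where $\alpha=e^{-ch}$. Fix $T$. For $g=1,2,4,\dots,n$ let $S_g=\{i:g\le\deg_T(i)<2g\}$.

Keep each column of $T$ independently with probability $1/(4g)$, and keep the rows of $S_g$ that have no observation in a kept column. The kept rows and columns contain no observed entry. Each unobserved entry of $S_g\times T$ survives with probability at least $1/(8g)$. Hence
$$|S_g||T|\le8g\alpha n^2+2g|S_g|.$$
Divide by $g$, sum over $g$, and add the rows of degree zero. This gives
$$\Phi/m\le\beta^2\alpha+\sigma^2\big(8(h+1)\alpha+2/n\big).$$
By Theorem 1(c), for an absolute constant $c'>0$,
$$\mathcal R_r/m\le(Cr)^{2r}(\beta^2+\sigma^2)\,n^{-c'}.$$

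On the other hand, $\beta P\in K_{h+1}$ vanishes on $\Omega$, so $\mathcal R_{h+1}/m\ge\beta^2/448$ by Lemma 10. Taking $\sigma=\beta$ shows that $\Phi$ cannot replace $\Psi_{2r}$ in the polynomial bound of Theorem 1(b).

## References

1. S. Foucart, D. Needell, R. Pathak, Y. Plan, M. Wootters. Weighted matrix completion from non-random, non-uniform sampling patterns. arXiv:1910.13986.
2. E. Heiman, G. Schechtman, A. Shraibman. Deterministic algorithms for matrix completion. *Random Structures & Algorithms* 45 (2014).
3. T. Lee, A. Shraibman. Matrix completion from any given set of observations. *NIPS*, 2013.
4. S. Bhojanapalli, P. Jain. Universal matrix completion. *ICML*, 2014.
5. H. Lee, R. Mazumder, Q. Song, J. Honorio. Matrix completion from general deterministic sampling patterns. arXiv:2306.02283.
6. S. Chatterjee. A deterministic theory of low rank matrix completion. arXiv:1910.01079.
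7. Y. Chen, X. Xi, C. L. Yu. Entry-specific matrix estimation under arbitrary sampling patterns through the lens of network flows. arXiv:2409.03980.
8. S. Negahban, M. J. Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. arXiv:1009.2118.
9. T. T. Cai, W.-X. Zhou. Matrix completion via max-norm constrained optimization. arXiv:1303.0341.
10. O. Klopp. Matrix completion by singular value thresholding: sharp bounds. arXiv:1502.00146.
11. D. Liu, H. Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.
12. E. Hariri. Optimal matrix completion. arXiv:2611.40571.
13. V. Koltchinskii, K. Lounici, A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39 (2011).
14. E. X. Fang, H. Liu, K.-C. Toh, W.-X. Zhou. Max-norm optimization for robust matrix recovery. arXiv:1609.07664.
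15. X. Xi, C. L. Yu, Y. Chen. Entry-specific bounds for low-rank matrix completion under highly non-uniform sampling. arXiv:2403.00184.
16. N. Srebro, N. Alon, T. Jaakkola. Generalization error bounds for collaborative prediction with low-rank matrices. *NIPS*, 2004.
17. D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41 (1982).
18. H. E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133 (1968).
19. P. Frankl, V. Rödl. Forbidden intersections. *Trans. Amer. Math. Soc.* 300 (1987).
20. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
21. A. Gittens, J. A. Tropp. Error bounds for random matrix approximation schemes. arXiv:0911.4108.
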